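\documentclass[reprint,aps,pra,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\saw}{\operatorname{saw}}

\begin{document}
\title{Exact Floquet ground states of time-averaged trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rapidly moving trap is usually replaced by its time average. The quality of this replacement can be measured by the fidelity between the ground state of the averaged trap and the Floquet state of lowest mean energy. That fidelity has been studied with finite bases and formal expansions, which do not control the infinitely many photon resonances of a real trap. Here we determine the exact Floquet ground state for smooth drives of any strength and waveform, on a torus of any dimension and in one-dimensional anharmonic polynomial traps. Outside a set of periods whose measure is smaller than any prescribed power, the state exists, is unique, and obeys explicit fidelity laws for both fast and slow driving. For a well scanned around a long ring we also obtain the localised to delocalised transition exactly. On a ring of generic length the ground state relocalises at arbitrarily short periods, so the exceptional set cannot be removed.
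\end{abstract}
\maketitle

\section{Introduction}
Atoms that cannot follow a moving potential respond mainly to its average. This principle underlies the time-orbiting potential trap~\cite{Petrich} and the optical potentials painted by a scanned laser beam~\cite{Henderson,Bell}. The drive nevertheless leaves its mark on the atoms, and one would like to know how large that mark is at a given period $T$.

Sandberg, Reeves and Davis~\cite{SRD} posed this question in terms of the Floquet ground state, the Floquet state of lowest mean energy. For four one-dimensional examples they found numerically that its fidelity with the ground state of the averaged trap falls off as $T^2$. For a Gaussian well scanned around a ring they estimated the coefficient analytically, and located a single transition to a state localised in the well.

The obstacle to a general result is that the quasienergies of a trap are typically dense. Hone, Ketzmerick and Kohn argued that Floquet states computed in a growing basis converge for most parameters, but fail to do so on a dense set~\cite{HKK}. Ordering by mean energy has since been developed further~\cite{Le,SB} and applied numerically to large spin chains~\cite{MSB}. Le \textit{et al.}\ introduced a finite observation time because the exact ground state is unstable under enlargement of the basis~\cite{Le}. The inverse frequency expansion~\cite{Rahav,Goldman,Eckardt} now has rigorous error bounds for lattice systems~\cite{Abanin} and for unbounded Hamiltonians~\cite{Burgarth}. These bounds concern finite times and do not produce an eigenstate. Exact eigenstates have been constructed for weak driving~\cite{DS,DSV,EK,Bambusi}, and for fast driving of the Klein--Gordon equation~\cite{FM}. A time-averaged trap is in neither category, since its modulation is as strong as the trap itself.

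Here we prove the fidelity law for the exact ground state, with its coefficient and with no restriction on the driving strength. The result allows any smooth periodic waveform, and any finite number of smoothly interacting atoms on a torus. It holds outside a set of periods whose measure is smaller than any prescribed power of $T$. For analytic potentials on a torus the measure is stretched-exponentially small. The same argument gives the corresponding law for slow driving.

Section~\ref{sec:floquet} fixes the setting. Section~\ref{sec:ring} solves the ring and shows that exceptional periods occur. Section~\ref{sec:general} states and proves the main result, Theorem~\ref{thm:main}, and applies it to the ring and the quartic double well. Section~\ref{sec:conclusions} concludes. Two estimates and the perturbation series are derived in the appendices.

\section{Floquet theory}
\label{sec:floquet}
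We set $\hbar=m=1$ and measure time by $\theta=t/T$, so that
\begin{align}
i\partial_\theta\psi=TH(\theta)\psi,\qquad H(\theta)=-\tfrac12\nabla^2+V(x,\theta),
\end{align}
with $V$ real and of period one in $\theta$. Changing $T$ changes the speed of the drive but not its path. We write $u(\theta,\theta')$ for the propagator, $u(\theta)=u(\theta,0)$ and $U=u(1)$. A Floquet state is a normalised eigenvector $\Phi$ of $U$, and $\Phi(\theta)=u(\theta)\Phi$.

The energy of an initial state $\chi$, averaged over $n$ periods, is $a_n(\chi)=\braket{\chi|A_n|\chi}$, where
\begin{align}
A_n=\frac1n\int_0^n u^\dagger Hu\D\theta=\frac1n\sum_{k=0}^{n-1}U^{-k}A_1U^k.
\label{An}
\end{align}
The mean energy of a Floquet state is $\bar E(\Phi)=a_1(\Phi)$. A Floquet ground state $\Phi_0$ minimises $\bar E$ among all Floquet states, and we call the minimum $\bar E_0$.

\subsection{Analytical approach}
The general theory covers two classes of potentials, both $C^\infty$ in $x$ and $\theta$.
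\begin{enumerate}
\item[(a)] $V$ is any such function on a flat torus of any dimension. This includes finitely many atoms on a ring with smooth interactions.
\item[(b)] $x\in\mathbb R$ and $V=c\,x^{2k}+\sum_{j<2k}c_j(\theta)x^j$, with $c>0$ and $k\ge2$. This includes any anharmonic polynomial trap shaken with any amplitude.
\end{enumerate}
In the proofs for these classes we add a constant so that $V\ge1$. Let $\bar H=\int_0^1H\D\theta$ and $\|\chi\|_q=\|\bar H^q\chi\|$, and call $\chi$ smooth if all these norms are finite.

We use the following standard facts. First, $\|H(\theta)\chi\|_q\le C_q\|\chi\|_{q+1}$. Second, $\bar H$ has at most $CE^d$ eigenvalues below $E$, for some integer $d$. Third, $\bar H$ and $H(\theta)$ have simple, positive, smooth ground states, and their reduced resolvents preserve smoothness. Finally, along a solution $|\partial_\theta\braket{H}|=|\braket{\partial_\theta V}|\le C\braket H$, so
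\begin{align}
C^{-1}\|\chi\|_{1/2}^2\le a_1(\chi)\le C\|\chi\|_{1/2}^2
\label{equiv}
\end{align}
with $C$ independent of $T$.

The method rests on the identity $iU^\dagger\partial_TU=A_1$. It says that the mean energy of a Floquet state is the rate at which its eigenphase moves with $T$~\cite{Fainshtein}. The ground state is therefore the slowest level, and resonant levels sweep past it quickly as $T$ varies. Parameter variation has been used in a similar spirit for static eigenfunctions~\cite{Hassell}.

\section{Scanned ring potential}
\label{sec:ring}
Consider $V=V_0(x-vt)$ on a ring of length $L$, with $v=L/T$. We take $V_0$ to be bounded and zero for $|x|>\ell$, where $2\ell<L$. A delta well is also allowed. On the infinite line, let $V_0$ have lowest bound state energy $-B<0$, and let its reflection and transmission amplitudes be $\mathsf r(k)$ and $\mathsf t(k)$.

\subsection{The localised to delocalised transition}
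\begin{theorem}
\label{thm:ring}
(i) For all but countably many $L$, the following holds at every Bragg period $T_n=L^2/\pi n$, $n=1,2,\dots$. The Floquet ground state is the lowest state that moves with the well. It has $\bar E_0=v^2/2+O(1)$ as $n\to\infty$, and its squared overlap with the uniform state is at most $1/2$.

(ii) Let $L\to\infty$ at fixed $v$, with $|\sin vL|\to s>0$. Define
\begin{align}
v_g(k)&=k\left(1+\frac{|\mathsf r(k)|^2}{s^2|\mathsf t(k)|^2}\right)^{-1/2},\\
v_c(s)&=\min_{k>0}\frac{k^2+2B}{2v_g(k)}.
\label{vc}
\end{align}
Then
\begin{align}
\bar E_0\to\frac{v^2}2-\max\Big\{B,\ \sup_{k>0}\Big[v\,v_g(k)-\frac{k^2}2\Big]\Big\}.
\label{Ering}
\end{align}
If $v<v_c(s)$, the ground state tends to the bound state moving with the well. If $v>v_c(s)$, its density is $O(1/L)$ everywhere.
\end{theorem}

Part (i) shows that the Floquet ground state need not approach the time-averaged one as $T\to0$. Part (ii) gives $v_c\ge\sqrt{2B}$, with equality exactly when the well is transparent at $k=\sqrt{2B}$. The transition speed is thus fixed by the binding energy and the scattering data.

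For the well $-10e^{-x^2}$ of Ref.~\cite{SRD}, an anharmonic oscillator estimate gives $B\approx7.95$. Neglecting reflection and finite-size effects then gives a transition at $T\approx4.0$ for $L=16$. The numerical value in that work is $4.19$.

For a delta well $V_0=-g\delta(x)$ we have $B=g^2/2$ and $|\mathsf r/\mathsf t|=g/k$. The minimum in Eq.~\eqref{vc} lies at $k^2=g^2(1+\sqrt{1+8/s^2})/2$. Hence $v_c(1)=3\sqrt3\,g/4$, and $v_c\sim g/2s$ as $s\to0$. At high speed, the ground state is therefore localised for a fraction $\sim g/\pi v$ of the values of $vL$ modulo $\pi$.

\subsection{Solution in the co-moving frame}
We use the familiar mapping of a stirred ring to a Bloch problem (see, for example, Refs.~\cite{Citro,Konrad}). The function $e^{ivx-i(\varepsilon+v^2/2)t}w(x-vt)$ is a Floquet solution if
\begin{align}
-\tfrac12w''+V_0w=\varepsilon w,\qquad w(y+L)=e^{-ivL}w(y).
\label{bloch}
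\end{align}
Its mean energy is
\begin{align}
\bar E=\tfrac12v^2+\varepsilon+v\braket p_w .
\label{Ebloch}
\end{align}
For a simple level, $\braket p_w=-\partial\varepsilon/\partial v$ at fixed $L$. These solutions are complete. Any other Floquet state combines levels whose $\varepsilon$ differ by multiples of $2\pi/T$. Cross terms between unequal $\varepsilon$ average to zero over a period, so it suffices to minimise Eq.~\eqref{Ebloch}.

\emph{Proof of (i).} At $T_n$ we have $vL=\pi n$, so the boundary condition is real. If every level is simple, every $w$ can be chosen real and $\braket p_w=0$. The lowest $\varepsilon$, which depends only on the parity of $n$, then minimises $\bar E$. A real $w$ has overlaps of equal modulus with the orthogonal waves $e^{\pm ivx}/\sqrt L$. This gives the bound $1/2$.

It remains to exclude double levels. Let $\mathsf M(\varepsilon)$ transfer $(w,w')$ across the well. Free propagation over a distance $y$ is $e^{y\mathsf N}$, with $\mathsf N=\big(\begin{smallmatrix}0&1\\-2\varepsilon&0\end{smallmatrix}\big)$. A double level requires $\mathsf Me^{(L-2\ell)\mathsf N}=\pm1$, and hence $[\mathsf M,\mathsf N]=0$.

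This commutator is entire in $\varepsilon$. If it vanished identically, then $\mathsf r\equiv0$ and $[\mathsf t(k)\mathsf t(-k)]^{-1}\equiv1$. That is impossible, because $k/\mathsf t(k)$ is entire and vanishes at $k=i\sqrt{2B}$. Only countably many $\varepsilon$ therefore qualify, and each does so for at most countably many $L$.

\emph{Proof of (ii).} The current $\operatorname{Im}(w^*w')=\braket p_w/L$ is constant around the ring. On the free arc $w''=-2\varepsilon w$, and the interpolation inequality $\|w'\|^2\le C(\|w\|\|w''\|+\|w\|^2/L^2)$ holds there. Integrating the current over the arc gives
\begin{align}
|\braket p_w|\le C\big(\sqrt{|\varepsilon|}+1/L\big).
\end{align}
For a small fixed $\varepsilon_*>0$ and large $L$, levels with $|\varepsilon|<\varepsilon_*$ or $\varepsilon>1/\varepsilon_*$ thus have $\bar E>v^2/2-B/2$. Levels with $\varepsilon\le-\varepsilon_*$ decay exponentially along the arc. They converge to bound states of the line and carry an exponentially small current. The lowest has $\bar E\to v^2/2-B$.

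The remaining levels have $\varepsilon=k^2/2$ with $k$ in a compact subset of $(0,\infty)$. They obey the Bloch dispersion relation~\cite{AM}
\begin{align}
kL+\arg\mathsf t(k)=\pm\arccos\big(|\mathsf t(k)|\cos vL\big)\pmod{2\pi}.
\end{align}
Each sign gives solutions spaced by $O(1/L)$. Differentiating in $v$ gives
\begin{align}
\frac{\partial\varepsilon}{\partial v}=\pm\frac{k|\mathsf t|\sin vL}{\sqrt{1-|\mathsf t|^2\cos^2vL}}+O(1/L),
\end{align}
whose modulus tends to $v_g(k)$. Minimising Eq.~\eqref{Ebloch} over both signs yields Eq.~\eqref{Ering}. The supremum there is below $B$ for $v<v_c$ and above $B$ for $v>v_c$. In the latter case the minimiser is a normalised scattering state, whose amplitude is $O(L^{-1/2})$. \qed

\section{General driven trapping potentials}
\label{sec:general}
A general drive has no static frame, and even the existence of a Floquet state has to be proved. By Theorem~\ref{thm:ring}(i), a general statement must also exclude some periods.

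\subsection{The time-averaged and adiabatic limits}
Let $\psi_0$ be the ground state of $\bar H$, and let $E_0<E_1$ be its two lowest levels. We write $\braket{\cdot}_0$ and $\Var_0$ for the mean and variance in $\psi_0$. With $\bar V=\int_0^1V\D\theta$, the kick potential $K(x,\theta)$ is defined by
\begin{align}
\partial_\theta K=V-\bar V,\qquad\int_0^1K\D\theta=0.
\end{align}
Similarly, let $\psi_\theta$ be the positive ground state of $H(\theta)$, with levels $E_0(\theta)<E_1(\theta)$. Let $G_\theta$ be the inverse of $H(\theta)-E_0(\theta)$ on the complement of $\psi_\theta$.

\begin{theorem}
\label{thm:main}
Let $V$ belong to class (a) or (b), and fix $M\ge4$. There is a set $\mathcal R$ of periods whose Lebesgue measure satisfies
\begin{align}
|\mathcal R\cap(0,\tau)|&=O(\tau^M),&&\tau\to0,\nonumber\\
|\mathcal R\cap(\tau,\infty)|&=O(\tau^{-M}),&&\tau\to\infty,
\end{align}
such that, for all sufficiently small or large $T\notin\mathcal R$, the Floquet ground state exists and is unique up to a phase. For these $T$ the following hold uniformly in $\theta$.

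(i) As $T\to0$, $\Phi_0$ and $\bar E_0$ agree with the inverse frequency series of Appendix~\ref{app:series} up to $O(T^M)$. In particular,
\begin{align}
|\braket{\psi_0|\Phi_0(\theta)}|^2&=1-T^2\Var_0K(\theta)+O(T^4),\label{Ffast}\\
\bar E_0&=E_0+\frac{3T^2}2\int_0^1\braket{|\nabla K|^2}_0\D\theta+O(T^4).\label{Efast}
\end{align}
If $V$ is in class (a) and is bounded and analytic in a fixed complex strip in $x$, then $T^M$ and $\tau^M$ can be replaced by $e^{-c/\sqrt T}$ and $e^{-c/\sqrt\tau}$, for some $c>0$.

(ii) As $T\to\infty$, $\Phi_0$ and $\bar E_0$ agree with the adiabatic series up to $O(T^{-M})$. With $\psi_\theta'=\partial_\theta\psi_\theta$,
\begin{gather}
|\braket{\psi_\theta|\Phi_0(\theta)}|^2=1-\frac{\|G_\theta\psi'_\theta\|^2}{T^2}+O(T^{-4}),\label{Fslow}\\
\bar E_0=\int_0^1\Big[E_0(\theta)+\frac{\braket{\psi'_\theta|G_\theta|\psi'_\theta}}{T^2}\Big]\D\theta+O(T^{-4}).\label{Eslow}
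\end{gather}

(iii) Every Floquet state orthogonal to $\Phi_0$ has $\bar E\ge\bar E_0+\Delta-o(1)$. Here $\Delta=E_1-E_0$ in case (i), and $\Delta=\int_0^1[E_1(\theta)-E_0(\theta)]\D\theta$ in case (ii).
\end{theorem}

Both series are well known as formal expansions~\cite{Rahav,Goldman,Eckardt,Lenard}. The content of the theorem is that they describe an exact eigenstate, and that this eigenstate is the global minimiser of the mean energy.

\subsection{From approximate to exact Floquet states}
The proof uses two estimates. The first bounds the total effect of all resonances in a finite basis, with no assumption on level spacings.

\begin{lemma}
\label{lem:rep}
Let $h(\theta)$ be a continuous, periodic, Hermitian $D\times D$ matrix with $\|h\|\le E$, where $E\ge1$. Define $A_n$ from $h$ by Eq.~\eqref{An}, and let $A_\infty=\lim_nA_n$. On any interval $I$ of length at most one,
\begin{align}
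\int_I\|A_n-A_\infty\|^2\D T\le\frac{5D^2E^2}n.
\end{align}
\end{lemma}

The second limits how fast high energies become populated. At fixed $T$ it is known~\cite{Bourgain,Delort,BM,BGMR}, but we need its dependence on $\kappa=T+1/T$.

\begin{lemma}
\label{lem:slow}
In classes (a) and (b), for each integer $q\ge1$ there are constants $C,b$ such that, for all $T>0$,
\begin{align}
\|u(\theta,\theta')\chi\|_q\le C\kappa^b(1+|\theta-\theta'|)\|\chi\|_q.
\end{align}
\end{lemma}

The lemmas are proved in Appendices~\ref{app:rep} and \ref{app:slow}.

\emph{Proof of Theorem~\ref{thm:main}.} Let $T$ range over $I=[\tau,2\tau]$ with $\tau$ small, or over $I=[\tau,\tau+1]$ with $\tau$ large. Truncating the relevant series at order $R$ gives an approximate solution $\Psi(\theta,T)$ on $0\le\theta\le1$, with
\begin{gather}
(-i\partial_\theta+TH)\Psi=\xi,\qquad\Psi(1)=e^{-i\Theta}\Psi(0),\nonumber\\
\|\xi\|_1+\|\partial_T\xi\|\le\delta=C_R(\tau+1/\tau)^{-R}.
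\label{quasi}
\end{gather}
Appendix~\ref{app:series} verifies this and the following properties. The phase $\Theta(T)$ is real, and $\varphi=\Psi(0)$ is normalised. The quantities $\|\varphi\|_q$, $\|\partial_T\varphi\|$ and $\mathcal E=\partial_T\Theta$ are bounded independently of $\tau$. Finally,
\begin{align}
a_1(\chi)\ge[\mathcal E+\Delta-o(1)]\|\chi\|^2\quad\text{for all }\chi\perp\varphi.
\label{gap}
\end{align}
We write $X\lesssim Y$ if $X\le C\kappa^bY$ with $C,b$ independent of $\tau$. None of the exponents $b$ below depends on $R$.

\emph{Step 1: a lower bound for every Floquet state.}
Duhamel's formula and Lemma~\ref{lem:slow} give $\|\Psi(\theta)-u(\theta)\varphi\|_1\lesssim\delta$. With $W=e^{i\Theta}U$, this implies
\begin{align}
\|(W-1)\varphi\|_1\lesssim\delta.
\label{W}
\end{align}
Differentiating Eq.~\eqref{quasi} in $T$ gives $\partial_\theta(u^\dagger\partial_T\Psi)=iu^\dagger(\partial_T\xi-H\Psi)$. We integrate this over one period and use Eq.~\eqref{W} to obtain
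\begin{align}
\|A_1\varphi-\mathcal E\varphi-i(W^\dagger-1)\partial_T\varphi\|\lesssim\delta.
\label{HF}
\end{align}
Taking the inner product with $\varphi$ shows that $|a_1(\varphi)-\mathcal E|\lesssim\delta$.

Let $\Phi$ be any Floquet state of finite mean energy, with $W\Phi=\omega\Phi$. Write $\Phi=\alpha\varphi+\chi$ with $\chi\perp\varphi$. Then
\begin{align}
|\alpha(\omega-1)|=|\braket{(W^\dagger-1)\varphi|\Phi}|\lesssim\delta.
\end{align}
Since $(W-1)\chi=(\omega-1)\Phi-\alpha(W-1)\varphi$, we get $\|\alpha(W-1)\chi\|\lesssim\delta$. By Eq.~\eqref{HF}, the cross term in $a_1(\Phi)$ obeys $|\alpha\braket{\chi|A_1\varphi}|\lesssim\delta$. Equation~\eqref{gap} now yields
\begin{align}
\bar E(\Phi)\ge\mathcal E+[\Delta-o(1)]\big(1-|\braket{\varphi|\Phi}|^2\big)-C\kappa^b\delta.
\label{lower}
\end{align}
This holds for every $T\in I$.

\emph{Step 2: the energy of $\varphi$ stays low for most $T$.}
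Choose a power of two $n_0\in[\delta^{-1/4},2\delta^{-1/4}]$. By Eq.~\eqref{W} and Lemma~\ref{lem:slow}, $\|W^k\varphi-\varphi\|_1\lesssim k^2\delta$. Equations~\eqref{An} and \eqref{equiv} then give
\begin{align}
|a_{n_0}(\varphi)-\mathcal E|\lesssim\delta^{1/2}.
\label{start}
\end{align}

We next compare $a_{2n}$ with $a_n$. Set $E=n^{1/(4d+4)}$, and let $P$ project onto the levels of $\bar H$ up to $E$. Let $\psi=u(\theta)\varphi$, and let $\psi_E$ be the evolution of $P\varphi$ under $h=PHP$. For $\theta\le2n$, Lemma~\ref{lem:slow} gives $\|\psi\|_q\lesssim n$. Duhamel's formula then gives
\begin{align}
\|\psi-\psi_E\|&\le\|(1-P)\psi\|+2nT\sup_\theta\|H(1-P)\psi\|\nonumber\\
&\lesssim n^2E^{1-q}.
\end{align}
Also $\|H\psi\|+\|H\psi_E\|\lesssim n$. With $q=16d+17$, the energies of $\psi$ and $\psi_E$ therefore differ by $\lesssim n^3E^{1-q}=1/n$. Hence
\begin{align}
|a_{2n}(\varphi)-a_n(\varphi)|\le x_n(T)+C\kappa^b/n,
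\label{double}
\end{align}
where $x_n=\|A_{2n}-A_n\|$ is computed with $h$.

The matrix $h$ has dimension at most $CE^d$ and norm at most $CE$. Lemma~\ref{lem:rep} gives $\int_Ix_n^2\D T\le CE^{2d+2}/n=Cn^{-1/2}$. The sum of $x_n$ over $n=n_0,2n_0,4n_0,\dots$ thus has $L^2(I)$ norm at most $Cn_0^{-1/4}$. By Chebyshev's inequality, this sum is below $n_0^{-1/8}$ outside a set $\mathcal R_I$ of measure at most $C\delta^{1/16}$. For $T\notin\mathcal R_I$, Eqs.~\eqref{start} and \eqref{double} give
\begin{align}
a_n(\varphi)\le\mathcal E+\zeta,\qquad\zeta=C\kappa^b\delta^{1/32},
\label{upper}
\end{align}
for all these $n$.

\emph{Step 3: existence and uniqueness.}
Following Krylov and Bogolyubov, we form the density matrices
\begin{align}
\rho_n=\frac1n\sum_{k=0}^{n-1}U^k\ket\varphi\bra\varphi U^{-k},\qquad\operatorname{Tr}A_1\rho_n=a_n(\varphi).
\end{align}
By Eqs.~\eqref{equiv} and \eqref{upper}, $\operatorname{Tr}\bar H\rho_n$ is bounded along the dyadic sequence. Since $\bar H$ has compact resolvent, a subsequence converges in trace norm to a density matrix $\rho$. It commutes with $U$, because $U\rho_nU^\dagger-\rho_n$ has trace norm at most $2/n$. Its eigenspaces with nonzero eigenvalue are finite dimensional and invariant under $U$, so $\rho$ is a mixture of Floquet states. Lower semicontinuity gives $\operatorname{Tr}A_1\rho\le\mathcal E+\zeta$. At least one Floquet state therefore has $\bar E\le\mathcal E+\zeta$.

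By Eq.~\eqref{lower}, every such state has $1-|\braket{\varphi|\Phi}|^2\lesssim\zeta$, which is small when $R$ is large. No two of these states can be orthogonal, so all of them lie in one eigenspace of $U$. On that eigenspace $a_1$ attains its minimum, by Eq.~\eqref{equiv} and compactness. The minimiser $\Phi_0$ is unique up to a phase, since otherwise there would be two orthogonal minimisers.

It follows that $|\bar E_0-\mathcal E|\lesssim\zeta$ and, with a suitable phase, $\|\Phi_0(\theta)-\Psi(\theta)\|\lesssim\sqrt\zeta$. A state orthogonal to $\Phi_0$ is almost orthogonal to $\varphi$, so Eq.~\eqref{lower} gives (iii).

Finally, choose $R$ so large that these errors and $|\mathcal R_I|$ are $O(\kappa^{-M-1})$. Let $\mathcal R$ be the union of the $\mathcal R_I$ over small dyadic $\tau$ and large integer $\tau$. Appendix~\ref{app:series} computes the leading terms, and shows that one can take $\delta=e^{-c/\sqrt\tau}$ in the analytic case. \qed

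\subsection{Ring and quartic double well}
For a smooth scanned ring potential with spatial Fourier coefficients $V_n$, the state $\psi_0$ is uniform and
\begin{align}
\Var_0K=\sum_{n\ne0}\frac{|V_n|^2}{(2\pi n)^2}.
\end{align}
For a periodised Gaussian of depth $V_D$ and width $\sigma$, this equals
\begin{align}
\frac{2\pi\sigma^2V_D^2}{L^2}\left(\frac1{12}-\frac\sigma{\sqrt\pi L}+\frac{\sigma^2}{L^2}\right),
\end{align}
up to terms exponentially small in $L^2/\sigma^2$. The approximate formula of Ref.~\cite{SRD} for the unsquared overlap is therefore correct outside $\mathcal R$. Equation~\eqref{Efast} becomes $\bar E_0=\bar V+3\Var_0(V)/2v^2+O(T^4)$. This shift is three times the constant-density estimate of that work, which omits the potential energy of the density dip.

For the double well $V=c_4y^4-c_2y^2$ with $y=x+x_0\sin2\pi\theta$, integration gives
\begin{align}
K(x,0)=-\frac{x_0}\pi\Big[2c_4x^3+\Big(\frac43c_4x_0^2-c_2\Big)x\Big].
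\end{align}
Its infidelity at $\theta=0$ is $T^2\braket{K(x,0)^2}_0+O(T^4)$.

For any shaken polynomial trap, $[H(\theta)-E_0(\theta)]x\psi_\theta=-\partial_x\psi_\theta$. Equation~\eqref{Fslow} then gives the leading infidelity for slow driving as $v(t)^2\Var(x)$. Here $v(t)$ is the trap velocity, and the variance is taken in the static ground state.

\subsection{Behaviour of the fidelity}
Let $\sigma_K(\theta)^2=\Var_0K(\theta)$. With units restored, the parameter that measures time-averaging is $T\sigma_K/\hbar$. It is the spread, across the cloud, of the phase imprinted during a cycle. The Gaussian decay fitted in Ref.~\cite{SRD} agrees with Eq.~\eqref{Ffast} up to $O(T^4)$ when its width is chosen as in $\exp(-T^2\sigma_K^2)$.

Because $\Phi_0$ is an exact eigenstate, the estimate has no time limit. The distance $\sqrt{1-|\braket{\chi|\chi'}|^2}$ between normalised states obeys the triangle inequality and is conserved by the evolution. For small $T\notin\mathcal R$, atoms prepared in $\psi_0$ therefore satisfy
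\begin{align}
\sqrt{1-|\braket{\psi_0|u(\theta)\psi_0}|^2}\le T[\sigma_K(0)+\sigma_K(\theta)]+O(T^2),
\end{align}
uniformly for all $\theta\in\mathbb R$.

\section{Conclusions}
\label{sec:conclusions}
We have identified the exact Floquet ground state of strongly driven traps in the time-averaged and adiabatic limits. Outside a very small set of periods it is unique, is separated from other Floquet states by a gap in mean energy, and has the fidelities in Eqs.~\eqref{Ffast} and \eqref{Fslow}. The ring shows that some periods must be excluded. It also provides an exact phase boundary between localised and delocalised ground states.

The constants in Theorem~\ref{thm:main} are not explicit, and we do not claim that they are uniform in the number of atoms. The theorem does not cover the driven $|x|$ potential of Ref.~\cite{SRD}, which is not smooth and has shrinking level spacings. Traps of finite depth in free space, incommensurate driving frequencies and the Gross--Pitaevskii equation also lie outside its scope.

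\appendix
\section{Level repulsion}
\label{app:rep}
We prove Lemma~\ref{lem:rep} by a virial argument for the level dynamics of Pechukas and Yukawa~\cite{Pechukas,Yukawa}. Primes denote $\partial_T$, and $A=A_1$. Duhamel's formula gives $U'=-iUA$, $\|A\|\le E$ and $\|A'\|\le E^2$.

The matrix $U$ is analytic in $T$ and unitary for real $T$. It therefore has analytic eigenphases and an analytic orthonormal eigenbasis, $U\ket j=e^{-i\lambda_j}\ket j$~\cite{Kato}. Put $\lambda_{jk}=\lambda_j-\lambda_k$. Differentiating the eigenvalue equation gives
\begin{align}
\lambda_j'=A_{jj},\qquad -iA_{kj}=(e^{i\lambda_{kj}}-1)\braket{k|j'}\quad(k\ne j).
\end{align}
If two eigenvalues coincide identically, then $A_{jk}=0$, and we omit that pair from sums containing $A_{jk}$. Other pairs meet only finitely often in $I$. Away from these crossings,
\begin{align}
\lambda_j''=\braket{j|A'|j}+\sum_{k\ne j}|A_{jk}|^2\cot(\lambda_{jk}/2).
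\end{align}

Let $\saw$ be the odd $2\pi$-periodic function with $\saw(0)=0$ and $\saw(y)=(\pi-y)/2\pi$ for $0<y<2\pi$. Define $g_j=\sum_l\saw(\lambda_{jl})$ and
\begin{align}
J=\sum_j\lambda_j'g_j=\sum_{j<k}\lambda_{jk}'\saw(\lambda_{jk}).
\end{align}
Then $|g_j|\le D/2$ and $|J|\le D^2E/2$. At a crossing, each pair involved adds a jump $|\lambda'_{jk}|\ge0$ to $J$. Between crossings,
\begin{align}
J'={}&\sum_j\braket{j|A'|j}g_j-\frac1{4\pi}\sum_{j,k}(\lambda'_{jk})^2\nonumber\\
&+\sum_{j<k}|A_{jk}|^2\cot(\lambda_{jk}/2)(g_j-g_k).
\label{virial}
\end{align}
The first two terms are at least $-D^2E^2/2$ and $-D^2E^2/2\pi$, respectively.

In the last term, label each pair so that $\lambda_{jk}\equiv y\in(0,\pi]$ modulo $2\pi$. Every $l$ contributes at least $-y/2\pi$ to $g_j-g_k$, and $l=j,k$ each contribute a further $1/2$. Thus $g_j-g_k\ge1-Dy/2\pi$. Since $0\le y\cot(y/2)\le2$,
\begin{align}
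\cot(y/2)(g_j-g_k)\ge|\cot(y/2)|-D/\pi.
\end{align}
Let $S=\sum_{j<k}|A_{jk}|^2|\cot(\lambda_{jk}/2)|$. Using $\sum_{j,k}|A_{jk}|^2\le DE^2$ in Eq.~\eqref{virial}, we find $J'\ge S-D^2E^2$. Integration gives $\int_IS\D T\le2D^2E^2$.

Away from crossings, $A_\infty$ is the diagonal part of $A$. For $j\ne k$, summing the geometric series in Eq.~\eqref{An} gives
\begin{align}
|(A_n)_{jk}|^2&\le|A_{jk}|^2\min\Big\{1,\frac1{n^2\sin^2(\lambda_{jk}/2)}\Big\}\nonumber\\
&\le|A_{jk}|^2\,\frac{1+|\cot(\lambda_{jk}/2)|}n.
\end{align}
Hence $\|A_n-A_\infty\|^2\le(DE^2+2S)/n$, and integrating proves the lemma.

\section{Growth of high energy moments}
\label{app:slow}
We follow the normal form method of Refs.~\cite{Delort,BM,BGMR} while keeping track of $T$. Those works provide the following structure.

There is a fixed operator $\Lambda\ge c>0$ whose powers define the same scale of norms as $\bar H$, up to a rescaling of the index. There are nested spaces $\mathcal A_m$ of smooth periodic operator families of order $m$. They are closed under adjoints and $\partial_\theta$, and orders add under multiplication. We have $\Lambda^m\in\mathcal A_m$, and $\Lambda^rQ\Lambda^{-r-m}$ is bounded for all $r$ when $Q\in\mathcal A_m$. Moreover:
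\begin{enumerate}
\item $H=H_0+V_1(\theta)$, where $H_0$ is fixed, has finite order and commutes with $\Lambda$, and $V_1\in\mathcal A_\nu$.
\item $[\mathcal A_m,\mathcal A_{m'}]\subset\mathcal A_{m+m'-\gamma}$.
\item For symmetric $Q\in\mathcal A_m$ there are symmetric $X\in\mathcal A_{m-\beta}$ and $Z\in\mathcal A_m$ with $[Z,\Lambda]=0$ and $Q+i[X,H_0]-Z\in\mathcal A_{m-\eta}$.
\end{enumerate}
The constants satisfy $0<\eta\le\min(\beta,\beta+\gamma-\nu)$.

For class (a) this is the content of Sec.~2 of Ref.~\cite{BM}, with $\gamma=\nu=0$ and $\beta=\eta$. There $\Lambda$ is constant on each cluster of wave vectors, and $Z$ is the part of $Q$ within clusters. For class (b) it is the anharmonic oscillator calculus of Ref.~\cite{BGMR}, in which $H_0$ is a function of $\Lambda$ of order $\mu=2k/(k+1)$. There $\gamma=1$, $\beta=\mu-1$, $\nu<\mu$ and $\eta=\min(1,\mu-1,\mu-\nu)$. In both cases $X$ and $Z$ are fixed linear functions of $Q$, so periodicity is preserved.

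Extend each $\mathcal A_m$ to polynomials in $1/T$ with coefficients in $\mathcal A_m$, and set $\mathcal H_0=-iT^{-1}\partial_\theta+H$. Suppose that
\begin{align}
\mathcal H_j=-iT^{-1}\partial_\theta+H_0+Z_j+Q_j,
\end{align}
where $Z_j\in\mathcal A_\nu$ commutes with $\Lambda$ and $Q_j\in\mathcal A_{\nu-j\eta}$. Apply property 3 to each coefficient of $Q_j$ to obtain $X_j$. The map $\mathcal D_j=i[X_j,\cdot\,]$ lowers orders by at least $(j+1)\eta$, and
\begin{align}
\mathcal D_j\mathcal H_j=i[X_j,H_0]+i[X_j,Z_j+Q_j]-T^{-1}\partial_\theta X_j.
\end{align}
The first term has order at most $\nu-j\eta$, and the others have order at most $\nu-(j+1)\eta$. By property 3, $\mathcal H_{j+1}=e^{\mathcal D_j}\mathcal H_j$ has the same form with $j+1$ in place of $j$. Here $e^{\mathcal D_j}$ is a formal series of decreasing orders. It preserves commutators, and only finitely many of its terms exceed any given order.

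Fix $r>0$. Take $j$ so large that $[\mathcal H_j,\Lambda^{2r}]=[Q_j,\Lambda^{2r}]$ has order at most zero. Let $Y$ be the series $e^{-\mathcal D_0}\cdots e^{-\mathcal D_{j-1}}\Lambda^{2r}$, truncated at a sufficiently negative order. Then $Y$ is a symmetric polynomial in $1/T$, with
\begin{align}
Y-\Lambda^{2r}\in\mathcal A_{2r-\eta},\qquad[\mathcal H_0,Y]\in\mathcal A_0.
\end{align}
Interpolation and Young's inequality turn the first relation into
\begin{align}
|\braket{\chi|Y-\Lambda^{2r}|\chi}|\le\tfrac12\|\Lambda^r\chi\|^2+C\kappa^b\|\chi\|^2.
\end{align}
The propagator preserves smooth vectors~\cite{BM,BGMR}. Along such a solution, the second relation gives $|\partial_\theta\braket Y|=T|\braket{[\mathcal H_0,Y]}|\le C\kappa^b\|\chi\|^2$. Together these bounds yield
\begin{align}
\|\Lambda^ru(\theta,\theta')\chi\|^2\le3\|\Lambda^r\chi\|^2+C\kappa^b(1+|\theta-\theta'|)\|\chi\|^2,
\end{align}
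which implies Lemma~\ref{lem:slow}.

\section{Inverse frequency and adiabatic expansions}
\label{app:series}
\subsection{Fast driving}
Put $z=-iT$. A periodic mode $f$ with quasienergy $\varepsilon$ obeys $\partial_\theta f=z(H-\varepsilon)f$. Expand $f=\sum z^rf_r$ and $\varepsilon=\sum z^re_r$, with $f_0=\psi_0$ and $e_0=E_0$. Split $f_r$ into its mean $\bar f_r$ and its oscillating part $\tilde f_r$, and impose $\bar f_r\perp\psi_0$ for $r\ge1$. Then
\begin{align}
\partial_\theta\tilde f_r&=Hf_{r-1}-\sum_{l=0}^{r-1}e_lf_{r-1-l},\nonumber\\
(\bar H-E_0)\bar f_r&=-\overline{V\tilde f_r}+\sum_{l=1}^re_l\bar f_{r-l}.
\label{rec}
\end{align}
The second line makes the first solvable at the next order. It fixes $e_r=\braket{\psi_0|\overline{V\tilde f_r}}$ and then $\bar f_r$. All coefficients are real, and all $f_r$ are smooth.

Truncate $f$ at order $R$ and $\varepsilon$ at order $R-1$. Set $\Theta=T\varepsilon$ and $\Psi=e^{-i\Theta\theta}f/\|f(0)\|$. Then $\xi=O(T^{R+1})$ and $\partial_T\xi=O(T^R)$. Conservation of the norm up to $\xi$ forces $\operatorname{Im}\Theta=O(T^{R+1})$. Since $\Theta$ is a polynomial of degree at most $R$, it is real, and the odd $e_r$ vanish. This proves Eq.~\eqref{quasi} and the bounds stated after it.

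Because $\overline{VK}=\tfrac12\overline{\partial_\theta K^2}=0$, the first order is $f_1=K\psi_0$. Integration by parts in $\theta$ gives
\begin{align}
e_2=-\overline{\braket{K\psi_0|\bar H-E_0|K\psi_0}}=-\tfrac12\overline{\braket{|\nabla K|^2}_0}.
\end{align}
Thus $\mathcal E=E_0-3T^2e_2+O(T^4)$, which is Eq.~\eqref{Efast}. The term $zf_1$ is imaginary and $z^2f_2$ is real, so they do not interfere in the norm. The part of $f$ orthogonal to $\psi_0$ therefore has squared norm $T^2\Var_0K+O(T^4)$, which gives Eq.~\eqref{Ffast}.

To prove Eq.~\eqref{gap}, take a unit vector $\chi\perp\varphi$, so that $\braket{\psi_0|\chi}=O(T)$. We may assume $a_1(\chi)\le E_1$. Let $\chi_E$ be its projection onto the levels of $\bar H$ up to $E$. By Eq.~\eqref{equiv}, $\|\chi_E\|^2\ge1-C/E$. Positivity of $H$ gives
\begin{align}
\braket{u\chi|H|u\chi}\ge2\operatorname{Re}\braket{H\chi_E|u\chi}-\braket{\chi_E|H|\chi_E}.
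\end{align}
Over one period, $\|(u^\dagger-1)H\chi_E\|\le CTE^2$. Averaging therefore yields
\begin{align}
a_1(\chi)&\ge\braket{\chi_E|\bar H|\chi_E}-CTE^2\nonumber\\
&\ge E_1-C(E^{-1}+T^2+TE^2).
\end{align}
The choice $E=T^{-1/3}$ proves Eq.~\eqref{gap}.

In the analytic case, use the Fourier norms $|f|_a=\sup_\theta\sum_je^{a|j|}|\hat f_j|$ for $a_0\le a\le2a_0$, with $a_0>0$ small. Multiplication by $V$ and the reduced resolvent of $\bar H$ are uniformly bounded in these norms. Also $|\nabla^2f|_{a'}\le C(a-a')^{-2}|f|_a$ for $a'<a$.

Fix $N$ and set $b_r=N^{-2r}|f_r|_{a_0(2-r/N)}$ for $r\le N$. Equation~\eqref{rec} gives
\begin{align}
b_r\le Cb_{r-1}+C\sum_{l=1}^{r-1}b_l(b_{r-1-l}+b_{r-l}),
\end{align}
with $C$ independent of $N$. Thus $\sum_{r\ge1}b_rz^r$ is majorised by the solution $y(z)$, with $y(0)=0$, of $y=Cz(1+y)(b_0+y)+Cy^2$. This solution is analytic at $z=0$, so $b_r\le C^r$. Taking $N=r$ gives $|f_r|_{a_0}+|e_r|\le(Cr^2)^r$.

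Now choose $R=\lfloor c_0/\sqrt\tau\rfloor$ with $c_0$ small. The terms up to order $R$ decrease geometrically, so the bounds on $\varphi$, $\partial_T\varphi$ and $\mathcal E$ are uniform in $\tau$. The residual and its derivative are at most $e^{-R}$ times a power of $1/\tau$. We may therefore take $\delta=e^{-c/\sqrt\tau}$.

\subsection{Slow driving}
Now put $z=i/T$, and solve $[H-\varepsilon(\theta)]f=z\partial_\theta f$. Start from $f_0=\psi_\theta$ and $e_0=E_0(\theta)$, with $f_r\perp\psi_\theta$ for $r\ge1$. The recursion is
\begin{align}
[H-E_0(\theta)]f_r&=\partial_\theta f_{r-1}+\sum_{l=1}^re_lf_{r-l},\nonumber\\
e_r&=-\braket{\psi_\theta|\partial_\theta f_{r-1}}.
\end{align}
Its solutions are real, smooth and periodic. The first are $e_1=0$, $f_1=G_\theta\psi_\theta'$ and $e_2=\braket{\psi'_\theta|G_\theta|\psi'_\theta}$.

Truncate both series at order $R$, and set
\begin{align}
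\Psi=e^{-iT\int_0^\theta\varepsilon\D\theta'}f/\|f(0)\|,\qquad\Theta=T\int_0^1\varepsilon\D\theta.
\end{align}
Then $\xi$ and $\partial_T\xi$ are $O(T^{-R})$. As before, $\operatorname{Im}\Theta=O(T^{-R})$. Since $\Theta$ contains no power below $T^{1-R}$, it is real. This gives Eq.~\eqref{quasi} and the bounds stated after it. Equations~\eqref{Fslow} and \eqref{Eslow} follow as in the fast case.

Finally, if $\chi\perp\varphi$ is a unit vector, then $u(\theta)\chi\perp u(\theta)\varphi$. Hence $\braket{\psi_\theta|u(\theta)\chi}=O(1/T)$ for $0\le\theta\le1$. It follows that $a_1(\chi)\ge\int_0^1E_1(\theta)\D\theta-O(T^{-2})$, which is Eq.~\eqref{gap}.

\end{document}
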